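\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\widim}{\operatorname{Widim}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Imm}{\mathcal{S}}

\begin{document}

\title{Mean dimension of spaces of minimal subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gromov predicted that locally bounded families of subvarieties satisfying an elliptic equation have finite mean dimension. He confirmed this for complex subvarieties of bounded local volume. We treat minimal subvarieties, for which the answer depends on the local bound. If volume and total curvature are bounded in unit balls, the mean dimension is finite in all dimensions and codimensions. If only the volume is bounded, it is infinite for stationary integral varifolds, already in $\R^3$. The finiteness proof adapts the local entropy method that Tsukamoto developed for Brody curves.
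\end{abstract}

\maketitle

\section{Finiteness problem for minimal subvarieties}

Let $W$ be a connected Riemannian manifold of dimension $N$. Let $\Gamma$ be a countable amenable group acting on $W$ isometrically, properly and cocompactly. The basic example is $\Z^N$ acting on $\R^N$. For a closed set $S\subset W$ put
\[ \delta_S(p):=\min(1,\dist(p,S)). \]
We say that $S_j\to S$ if $\delta_{S_j}\to\delta_S$ locally uniformly. In this topology the closed subsets of $W$ form a compact metrizable $\Gamma$-space. Every closed invariant subspace $\mathcal X$ has a \textbf{mean dimension} $\dim(\mathcal X:\Gamma)$. It measures how many real parameters per fundamental domain are needed to describe a member of $\mathcal X$. The definition is recalled in Subsection \ref{ss:mdim}.

Gromov introduced this invariant in \cite{Gromov}, and proposed to study it for spaces of subvarieties satisfying an elliptic equation. He expected it to be finite when the subvarieties are locally bounded in an appropriate sense, and he named complex and minimal subvarieties as examples. In the complex case he proved finiteness, the local bound being a bound on the volume in unit balls \cite[Chapter 4]{Gromov}.

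In the minimal case there are two natural local bounds. Fix $2\le n<N$ and $d,\kappa>0$. The first is the one used in the complex case. We define $\mathcal V(W,n,d)$ as the closure of the set of supports of stationary integral $n$-varifolds in $W$ which have mass at most $d$ in every unit ball.

The second adds a scale invariant bound on the second fundamental form $A$. Let $\Imm=\Imm(W,n,d,\kappa)$ be the set of proper minimal immersions $f:M\to W$ of $n$-manifolds without boundary, not necessarily connected, such that
\[ \vol\left(f^{-1}(B_1(p))\right)\le d,\qquad \int_{f^{-1}(B_1(p))}|A|^n\le\kappa\qquad(\forall p\in W). \]
We define $\mathcal M(W,n,d,\kappa)$ as the closure of the set of images $f(M)$, $f\in\Imm$. No pointwise curvature bound is imposed. Necks may pinch, sheets may merge, and the topology may change in the limit.

\begin{problem}[\textbf{Main problem}]
Do the spaces of locally bounded minimal subvarieties have finite mean dimension?
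\end{problem}

We answer the question for both spaces.

\begin{theorem}[\textbf{Main theorem}]\label{thm:main}
Let $2\le n<N$.

\noindent
(1) For all $W,\Gamma,d,\kappa$ as above,
\[ \dim(\mathcal M(W,n,d,\kappa):\Gamma)<\infty. \]

\noindent
(2) There exists $d=d(n,N)$ such that
\[ \dim(\mathcal V(\R^N,n,d):\Z^N)=\infty. \]
Moreover the space $\mathcal V(\R^N/\Z^N,n,d)$ has infinite covering dimension.
\end{theorem}

By Ilmanen's local Gauss--Bonnet inequality \cite{Ilmanen}, part (1) covers the properly embedded minimal surfaces in $\R^3$ whose area and genus are bounded in unit balls. Part (2) shows that Gromov's theorem on complex subvarieties does not extend to stationary varifolds, even in a compact flat manifold. For $n=3$ our examples have multiplicity one almost everywhere.

Two questions remain open. Our bound in (1) is not explicit in $d$ and $\kappa$. The examples in (2) are singular, and we do not know whether they are limits of smooth minimal submanifolds. So we do not decide whether (1) holds for $\kappa=\infty$.

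We now describe earlier work. Gromov's upper bounds come from \textbf{sampling}: one restricts the objects to a net, and proves that this gives a continuous embedding into a shift with finite dimensional alphabet. For minimal submanifolds, the compactness theory going back to Anderson \cite{Anderson} and Choi--Schoen \cite{CS} describes how a sequence in $\Imm$ degenerates. It does not supply coordinates on the closure of $\Imm$, and we know of no previous bound on the mean dimension of a space of minimal submanifolds in which such degenerations occur.

Tsukamoto \cite{TsuYM,TsuBrody} found a different route to upper bounds. With it he computed the mean dimension of the space of Brody curves exactly. By a theorem of Lindenstrauss--Weiss \cite{LW}, it suffices to count how many objects can be distinguished with accuracy $\eps$. This count is local: one may cut the space into small pieces, with no continuity requirement, and linearize the equation in each piece. We take this idea from \cite{TsuBrody}.

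In \cite{TsuBrody} degenerate curves are removed by gluing in bubbles, and the number of pieces does not depend on $\eps$. We have no such gluing. Instead we let the pieces depend on $\eps$, and record the shape of the submanifold at every scale between $\eps^2$ and $1$. Curvature concentrates at boundedly many points in a unit ball, so this takes $O(|\log\eps|)$ bits per unit volume, which is affordable. Inside one piece the linearized equation has to be sampled only at the ends of the necks. This takes another $O(|\log\eps|)$ bits.

Part (2) is a direct construction. It starts from the familiar fact that three lines crossing at $60^\circ$ can be opened into a regular hexagon of any size, while the six outer rays stay fixed. Crossings of $n+1$ hyperplanes can be opened in a similar way. The difficulty is to produce arbitrarily many such crossings with bounded area. For this we construct a singular analogue of the saddle towers of Scherk and Karcher \cite{Karcher}. It has the area growth of four planes, but it contains one flat disk in each period.

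\section{Preliminaries}

\subsection{Mean dimension}\label{ss:mdim}

Let $(X,\rho)$ be a compact metric space. We write $\widim_\eps(X,\rho)$ for the least dimension of a finite simplicial complex which receives a continuous map from $X$ with all fibers of diameter less than $\eps$. We write $\#(X,\rho,\eps)$ for the least number of sets of diameter at most $\eps$ that cover $X$.

Suppose that $\Gamma$ acts on $X$. For a finite set $F\subset\Gamma$ put $\rho_F(x,y):=\max_{\gamma\in F}\rho(\gamma x,\gamma y)$. Fix a F{\o}lner sequence $F_j$, so that $|JF_j|/|F_j|\to1$ for every nonempty finite $J\subset\Gamma$. The mean dimension and the \textbf{metric mean dimension} are
\begin{align*}
\dim(X:\Gamma)&:=\lim_{\eps\to0}\lim_{j\to\infty}\frac{\widim_\eps(X,\rho_{F_j})}{|F_j|},\\
\dim_{\mathrm M}(X,\rho:\Gamma)&:=\liminf_{\eps\to0}\limsup_{j\to\infty}\frac{\log\#(X,\rho_{F_j},\eps)}{|F_j|\,|\log\eps|}.
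\end{align*}
Mean dimension does not increase on passing to a closed invariant subspace. The shift on $([0,1]^L)^\Gamma$ has mean dimension $L$ \cite[Section 3]{LW}.

\begin{theorem}[Lindenstrauss--Weiss]\label{thm:LW}
$\dim(X:\Gamma)\le\dim_{\mathrm M}(X,\rho:\Gamma)$.
\end{theorem}

This is \cite[Theorem 4.2]{LW}; see also \cite[Sections 3, 5 and 6]{Li} for infinite amenable groups. For finite $\Gamma$ it is the classical inequality between covering dimension and box dimension.

Fix $o\in W$. For closed sets $S,S'\subset W$ and $\Omega\subset W$ put
\[ \rho(S,S'):=\sup_{p\in W}e^{-\dist(o,p)}|\delta_S(p)-\delta_{S'}(p)|,\qquad
\mathbf d_\Omega(S,S'):=\sup_{\Omega}|\delta_S-\delta_{S'}|. \]
The metric $\rho$ induces our topology. We denote by $\Omega_R$ the closed $R$-neighborhood of $\Omega$. From the definitions,
\begin{equation}\label{eq:metrics}
\rho_F\le\max(\mathbf d_\Omega,e^{-R})\qquad\text{for }\Omega=(F^{-1}o)_R.
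\end{equation}
Choose $D$ so that the translates of $B_D(o)$ cover $W$. Then $(F^{-1}o)_R$ is covered by $|JF|$ of these translates, where $J=\{\gamma\mid\dist(o,\gamma o)\le R+D\}$. Hence for every $R$
\begin{equation}\label{eq:folner}
\limsup_{j\to\infty}\frac{\vol (F_j^{-1}o)_R}{|F_j|}\le\vol B_D(o).
\end{equation}

\subsection{Minimal submanifolds}

Multiplying the metric of $W$ by a large constant only changes $d$ and $\kappa$. So in the proof of Theorem \ref{thm:main} (1) we may assume the following. For each $p$, normal coordinates are defined on $B_{10}(p)$, the metric is close to the Euclidean one in these coordinates, its derivatives are uniformly bounded, and $\dist(p,\cdot)^2$ is strictly convex there.

The next lemma collects standard facts. We denote by $\omega_n$ the volume of the unit ball of $\R^n$, and by $\nabla^\perp$ the normal component of the gradient in $W$.

\begin{lemma}\label{lem:basic}
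There exist a positive integer $m$ and $\eps_0>0$ with the following properties. Let $f:M\to W$ be in $\Imm$, let $p\in W$ and $0<r\le1$, and set $\varrho:=\dist(p,f(\cdot))$.

\noindent
(1) We have $\vol\{\varrho<r\}\le m\omega_nr^n$ and $\int_{\{0<\varrho<1\}}|\nabla^\perp\varrho|^2\varrho^{-n}\le m$.

\noindent
(2) No connected component of $M$ is contained in $\{\varrho<1\}$.

\noindent
(3) If $|A|\le C/r$ on $\{\varrho<r\}$, rescale the normal coordinates at $p$ by $1/r$. Then each point of $\{\varrho<r/2\}$ has an intrinsic neighborhood of definite size which is a graph over its tangent plane. The size, and bounds for all derivatives of the graph, depend only on $C$ and $W$.

\noindent
(4) If $\int_{\{\varrho<r\}}|A|^n\le\eps_0$, then $|A|\le1/r$ on $f^{-1}(p)$.
\end{lemma}

\begin{proof}
Statement (1) is the monotonicity formula \cite[\S17]{Simon}. A component as in (2) would be compact, and $\varrho^2$ would be strictly subharmonic on it. Statement (3) is the interior regularity of the minimal surface system.

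Statement (4) is the usual small curvature estimate \cite{Anderson,CS}. If the conclusion fails, the maximum of $(r-\varrho)|A|$ is at least $1$. Let $y$ be a maximum point and rescale the metric so that $|A|(y)=1$. Then $|A|\le2$ over the ball of radius $1/2$ around $f(y)$, and this ball lies in $B_r(p)$. By (3), $|A|\ge1/2$ on an intrinsic ball of definite size. This bounds the scale invariant integral from below.
\end{proof}

We will also use a consequence of (3). A sequence of pointed proper minimal immersions with locally uniform bounds on curvature and volume has a subsequence converging smoothly to a proper immersion of a connected manifold \cite{Langer,Breuning}.

\subsection{Notations}

$\bullet$ In Sections \ref{s:proof}--\ref{s:local}, $x\lesssim y$ means $x\le Cy$ with $C$ depending only on $W,\Gamma,n,d,\kappa$. Subscripts, as in $\lesssim_\theta$, show any further dependence.

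$\bullet$ We write $\dist_M$ for the intrinsic distance of $M$. Functions on $W$ are identified with their pull-backs to $M$.

$\bullet$ For a normal vector field $u$ along $f$, $\exp_fu$ is the map $x\mapsto\exp_{f(x)}u(x)$, and $\nabla u$ is taken with the normal connection.

\section{Proof of the main theorem}\label{s:proof}

We reduce Theorem \ref{thm:main} to three propositions, which are proved in Sections \ref{s:pieces}, \ref{s:local} and \ref{s:example}.

Take a nonempty bounded set $\Omega\subset W$ and a small $\eps>0$. Put
\[ \sigma:=\eps^2,\qquad k:=\lceil\log_2(1/\eps)\rceil,\qquad v:=\vol(\Omega_{k+10}). \]
Note that $\Omega_{k+8}$ is covered by $\lesssim v$ unit balls. No implicit constant will depend on $\Omega$ or $\eps$.

Fix an integer $K\ge1$ such that $\int|A|^n\le K\eps_0$ over every ball of radius $4$, for all $f\in\Imm$. We call a finite set $Q\subset\Omega_{k+7}$ \textbf{admissible} if it has at most $K$ points in each ball of radius $2$. For such $Q$ we set
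\begin{align*}
\phi&:=\min(1,\dist(\cdot,Q)),\\
E_i&:=\{p\in\Omega_{k+8-i}\mid\phi(p)\ge2^i\sigma\}\qquad(1\le i\le4).
\end{align*}
The function $\phi$ is the natural length scale. It is $1$-Lipschitz, so
\begin{equation}\label{eq:nest}
p\in E_{i+1}\ \Longrightarrow\ \overline B_{\phi(p)/2}(p)\subset E_i.
\end{equation}

\begin{definition}
Let $Q$ be admissible and $0<\tau<1$. We say that $f\in\Imm$ is \textbf{controlled by $Q$} if $|A|\le6/\phi$ on $f^{-1}(E_1)$. A smooth normal field $u$, defined near $f^{-1}(E_2)$, is a \textbf{$\tau$-small solution} if $\exp_fu$ is a minimal immersion and
\[ |u|\le\tau\phi\ \text{ on }f^{-1}(E_2),\qquad\sum_{j=0}^3\phi^{j-1}|\nabla^ju|\le\tau\ \text{ on }f^{-1}(E_3). \]
We say that $u$ \textbf{represents} an immersion $f':M'\to W$ if
\[ f'(M')\cap E_3\ \subset\ (\exp_fu)(f^{-1}(E_2))\ \subset\ f'(M'). \]
\end{definition}

The first proposition cuts $\Imm$ into pieces on which the equation can be linearized.

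\begin{proposition}\label{prop:pieces}
For every $0<\tau<1$ the set $\Imm$ can be divided into at most $\exp(C_\tau v|\log\eps|)$ classes with the following property. For each class there are an admissible set $Q$ and a member $f$ controlled by $Q$ such that every member of the class is represented by a $\tau$-small solution along $f$.
\end{proposition}

The second says that in one piece a solution is nearly determined by boundedly many values per unit volume.

\begin{proposition}\label{prop:local}
There exists $0<\tau<1$, independent of $\Omega$ and $\eps$, with the following property. Let $f\in\Imm$ be controlled by an admissible set $Q$. Then there is a set $Z\subset f^{-1}(E_4)$ with $|Z|\lesssim v$ such that any two $\tau$-small solutions $u_1,u_2$ with $|u_1-u_2|\le\eps\phi$ on $Z$ satisfy
\[ |u_1-u_2|\lesssim\eps\quad\text{on }f^{-1}(E_2\cap\Omega_3). \]
\end{proposition}

The third provides the examples.

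\begin{proposition}\label{prop:example}
There exists $d=d(n,N)$ with the following property. For every large integer $L$ there is a $\Z^N$-equivariant family of stationary integral $n$-varifolds $V_\xi$ in $\R^N$, indexed by $\xi\in([0,1]^L)^{\Z^N}$, such that $V_\xi$ has mass at most $d$ in every unit ball and the map $\xi\mapsto\operatorname{spt}V_\xi$ is continuous and injective. For $n=3$ the multiplicity of $V_\xi$ is one almost everywhere.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Take $\tau$ from Proposition \ref{prop:local} and divide $\Imm$ by Proposition \ref{prop:pieces}. In each class choose a representing solution $u$ for every member. The vectors $u(z)/\phi(z)$, $z\in Z$, lie in unit balls of dimension $N-n$. Cut each of these balls into $\lesssim\eps^{-N}$ sets of diameter at most $\eps$, and subdivide the class accordingly. The total number of subclasses is at most $\exp(Cv|\log\eps|)$ with $C\lesssim1$.

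Let $f_i:M_i\to W$ $(i=1,2)$ belong to the same subclass, with representing solutions $u_i$. We claim that
\begin{equation}\label{eq:close}
\mathbf d_\Omega(f_1(M_1),f_2(M_2))\lesssim\eps.
\end{equation}
Take $p\in f_1(M_1)\cap\Omega_1$. By Lemma \ref{lem:basic} (2), the function $\dist(p,\cdot)$ takes all values in $[0,1)$ on $f_1(M_1)$. On $B_1(p)\cap\{\phi<8\sigma\}$ its values lie in $K$ intervals of length $16\sigma$. Since $\eps$ is small, there is $p'\in f_1(M_1)$ with
\[ \dist(p,p')\le17K\sigma<1,\qquad\phi(p')\ge8\sigma. \]
Then $p'\in E_3\cap\Omega_2$, so $p'=\exp_{f(x)}u_1(x)$ for some $x\in f^{-1}(E_2\cap\Omega_3)$. By Proposition \ref{prop:local}, the point $\exp_{f(x)}u_2(x)\in f_2(M_2)$ is at distance $\lesssim\eps$ from $p'$. Thus $f_1(M_1)\cap\Omega_1$ lies within distance $\lesssim\eps$ of $f_2(M_2)$. The same holds with the indices exchanged, and \eqref{eq:close} follows.

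The closures of the subclasses cover $\mathcal M:=\mathcal M(W,n,d,\kappa)$ and satisfy the same diameter bound. Now take $\Omega=(F_j^{-1}o)_k$. Since $e^{-k}\le\eps$, the inequality \eqref{eq:metrics} gives
\[ \log\#(\mathcal M,\rho_{F_j},C'\eps)\le C\,|\log\eps|\,\vol(F_j^{-1}o)_{2k+10} \]
with $C'\lesssim1$. We divide by $|F_j|\,|\log\eps|$, let $j\to\infty$ using \eqref{eq:folner}, and then let $\eps\to0$. This gives $\dim_{\mathrm M}(\mathcal M,\rho:\Gamma)\le C\vol B_D(o)$. Theorem \ref{thm:LW} finishes the proof of (1).

(2) By Proposition \ref{prop:example}, $\mathcal V(\R^N,n,d)$ contains the shift on $([0,1]^L)^{\Z^N}$ for every large $L$. Hence its mean dimension is infinite. If $\xi$ is a constant sequence, then $V_\xi$ is periodic and descends to the torus, with total mass bounded independently of $L$. After enlarging $d$, we obtain an embedding of $[0,1]^L$ into $\mathcal V(\R^N/\Z^N,n,d)$ for every large $L$.
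\end{proof}

\section{Cutting the space into local pieces}\label{s:pieces}

In this section we prove Proposition \ref{prop:pieces}. We first record the points where curvature concentrates. We then cover the rest of the space by balls of radius proportional to $\phi$, and record the sheets in each ball and how they are joined. The second step is modeled on the finiteness arguments of Cheeger \cite{Cheeger} and Langer \cite{Langer}. What matters for us is that the logarithm of the number of records is linear in the number of balls.

\begin{lemma}\label{lem:centers}
There is a family of at most $\exp(Cv|\log\eps|)$ admissible sets, with $C\lesssim1$, such that every $f\in\Imm$ is controlled by one of them.
\end{lemma}

\begin{proof}
For $p\in\Omega_{k+7}$ let $r(p)$ be the largest $r\le1$ with $\int_{f^{-1}(B_r(p))}|A|^n\le\eps_0$. This function has a positive lower bound, because $f$ is smooth and proper. If $r(p)<1$, the closed ball $\overline B_{r(p)}(p)$ carries total curvature at least $\eps_0$.

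Among the points with $r(p)<1$, choose $q_1,q_2,\dots$ successively so that their closed balls are disjoint. At each step we require $r(q_i)$ to be at most twice the infimum of $r$ over the points still available. The process stops after finitely many steps, and each ball of radius $3$ contains at most $K$ of the $q_i$.

If $r(p)<1$, the first chosen ball that meets $\overline B_{r(p)}(p)$ has radius at most $2r(p)$. Hence $\phi_0:=\min(1,\dist(\cdot,\{q_i\}))$ satisfies $\phi_0\le3r$ on $\Omega_{k+7}$. Lemma \ref{lem:basic} (4) gives $|A|\le3/\phi_0$ over $\Omega_{k+7}$.

Fix a maximal $\sigma$-separated subset of $\Omega_{k+7}$, independent of $f$. Move each $q_i$ to a point of this subset at distance at most $\sigma$. The resulting set $Q$ is admissible. On $E_1$ we have $\phi_0\ge\phi-\sigma\ge\phi/2$, so $f$ is controlled by $Q$. In each of $\lesssim v$ unit balls we have chosen at most $K$ out of $\lesssim\sigma^{-N}$ points. This bounds the number of possible sets $Q$.
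\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pieces}]
By Lemma \ref{lem:centers} it is enough to divide the immersions controlled by one admissible set $Q$. Let $\theta>0$ be small; it will be chosen in terms of $\tau$.

\textit{Step 1: the covering.}
By adding uncovered points one at a time, choose a finite set $P\subset E_2$ such that the balls $\overline B_{\theta\phi(p)}(p)$, $p\in P$, cover $E_2$ and
\[ \dist(p,p')>\theta\min(\phi(p),\phi(p'))\qquad(p\ne p'). \]
The balls $B_{\theta\phi(p)/4}(p)$ are disjoint and lie in $E_1$. Since $|Q|\lesssim v$,
\begin{equation}\label{eq:whitney}
|P|\lesssim_\theta\int_{E_1}\phi^{-N}\lesssim v|\log\eps|.
\end{equation}
For the same reason, each ball $B_{\phi(p)/2}(p)$ contains $\lesssim_\theta1$ points of $P$.

\textit{Step 2: the code of an immersion.}
Let $f:M\to W$ be controlled by $Q$. For each $p\in P$ choose a maximal subset $\{x_{p,1},x_{p,2},\dots\}$ of $f^{-1}(\overline B_{\theta\phi(p)}(p))$ whose points have mutual intrinsic distance at least $\theta\phi(p)$. By Lemma \ref{lem:basic} (1) and (3), it has $\lesssim1$ points. Every point of $f^{-1}(E_2)$ is within intrinsic distance $\theta\phi(p)$ of some $x_{p,i}$.

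Fix a finite partition of the Grassmannian into cells of diameter at most $\theta$. The \textbf{code} of $f$ consists of the following data.
\begin{enumerate}
\item The number of points $x_{p,i}$, for each $p$.
\item The cell containing the tangent plane at each $x_{p,i}$, read in normal coordinates at $p$.
\item The list of ordered pairs of labels $(p,i),(p',i')$ for which $\dist_M(x_{p,i},x_{p',i'})\le100\,\theta\phi(p)$.
\end{enumerate}
In (3) the point $p'$ must lie in $B_{\phi(p)/2}(p)$. So the number of possibilities for each $p$ is bounded in terms of $\theta$. By \eqref{eq:whitney} there are at most $\exp(C_\theta v|\log\eps|)$ codes. We put two immersions in the same class if they have the same code.

\textit{Step 3: local graphs.}
Let $f$ and $f':M'\to W$ have the same code. Let $x=x_{p,i}\in M$, and let $x'\in M'$ be the point with the same label. Rescale so that $\phi(p)=1$. By \eqref{eq:nest}, both immersions satisfy $|A|\le12$ over $B_{1/2}(p)$.

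Let $\Sigma$ and $\Sigma'$ be the intrinsic balls of radius $1000\,\theta$ around $x$ and $x'$. They are graphs over domains in one plane, with slope $O(\theta)$ and with bounded higher derivatives. Moreover $\dist(f(x),f'(x'))\le2\theta$. So, after magnification by $1/\theta$, they are close to two parallel disks whose centers are at distance at most $2$.

For small $\theta$, the implicit function theorem now gives the following. For each $y\in M$ with $\dist_M(y,x)<20\,\theta$ there is exactly one $y'\in\Sigma'$ such that $f'(y')=\exp_{f(y)}u(y)$ with $u(y)$ normal and $|u(y)|<1/4$. The map $y\mapsto y'$ is a local diffeomorphism, and its image contains the intrinsic ball of radius $2\theta$ around $x'$. Furthermore
\begin{equation}\label{eq:graph}
\dist_{M'}(y',x')\le30\,\theta,\quad|u|\le3\theta,\quad|\nabla u|\lesssim\theta,\quad|\nabla^ju|\lesssim_j1.
\end{equation}

\textit{Step 4: patching.}
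Suppose that $y$ also lies in the domain attached to a second point $x_1=x_{p_1,i_1}$, and let $y_1'$ be the point of $M'$ obtained from it. Then $\phi(p_1)=1+O(\theta)$ and $\dist_M(x,x_1)\le41\,\theta$. So this pair of labels appears in the code, and hence $\dist_{M'}(x',x_1')\le100\,\theta$. By \eqref{eq:graph} we have $y_1'\in\Sigma'$, and uniqueness gives $y_1'=y'$.

We therefore obtain a single normal field $u$ on a neighborhood of $f^{-1}(E_2)$. The map $\exp_fu$ is locally a reparametrization of $f'$. So it is a minimal immersion with image in $f'(M')$.

Every point of $f'^{-1}(E_3)$ is within intrinsic distance $\theta\phi(p)$ of some $x'_{p,i}$. Hence it is of the form $y'$, and $f(y)\in E_2$ by \eqref{eq:nest} and \eqref{eq:graph}. Thus $u$ represents $f'$.

Finally, around a point $y\in f^{-1}(E_3)$ the field $u$ is defined on the intrinsic ball of radius $\phi(y)/2$. Interpolating between the bounds on $\nabla u$ and $\nabla^5u$ in \eqref{eq:graph}, we get $\phi|\nabla^2u|+\phi^2|\nabla^3u|\lesssim\theta^{1/2}$ at $y$. So $u$ is $\tau$-small if $\theta$ is small enough.
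\end{proof}

\section{Quantitative study of one piece}\label{s:local}

In this section we prove Proposition \ref{prop:local}. We measure the difference of two solutions in a weighted supremum norm, and show that it is at most half of its supremum over a unit neighborhood, up to an error $O(\eps)$. Deep inside a neck this holds automatically. At the remaining points it follows from the sampled values. As is usual in the analysis of necks, the weight is chosen to avoid the growth rates of harmonic functions.

\subsection{The linear equation}

Let $f$ be controlled by $Q$. Let $u_1,u_2$ be $\tau$-small solutions, and put $w:=u_1-u_2$.

Near a point $x\in f^{-1}(E_3)$, rescale so that $\phi(x)=1$. The Euler--Lagrange equation for the volume of $\exp_fu$ has the form $\mathcal E(u)=0$. Here $\mathcal E$ is a smooth function of the base point and of $u,\nabla u,\nabla^2u$, with uniform bounds by Lemma \ref{lem:basic} (3). Its linearization at $u=0$ is the Jacobi operator
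\[ J=\Delta+(\text{a term of order zero and of size}\lesssim|A|^2+|\mathrm{Rm}_W|), \]
where $\Delta$ is the Laplacian of the normal connection. Integrating the derivative of $\mathcal E$ along the segment from $u_2$ to $u_1$, we get
\begin{equation}\label{eq:linear}
Jw=a_2\nabla^2w+a_1\nabla w+a_0w,\qquad|a_i|+|\nabla a_i|\lesssim\tau.
\end{equation}
For small $\tau$ the right-hand side is absorbed in the interior Schauder estimates for $J$. So $w$ satisfies uniform interior $C^{2,1/2}$ estimates at the scale $\phi$. In particular, for $x\in f^{-1}(E_4)$ and in the original metric,
\begin{equation}\label{eq:gradient}
\sup_{\dist_M(x,y)\le\phi(x)/4}|\nabla w(y)|\lesssim\frac1{\phi(x)}\sup_{\dist_M(x,y)\le\phi(x)/2}|w(y)|.
\end{equation}

Let $m$ be the integer in Lemma \ref{lem:basic}. We set $a:=1/(2m)$ and
\begin{align*}
h(x)&:=\phi(x)^{-a}|w(x)|,\\
H(x)&:=\sup\{h(y)\mid f(y)\in E_2,\ \dist(f(x),f(y))\le1\}.
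\end{align*}
Since $|w|\le2\phi$ and $a\le1/2$,
\begin{equation}\label{eq:trivial}
h\le2\phi^{1/2}\le2\quad\text{on }f^{-1}(E_2).
\end{equation}

\subsection{Decay along necks}

For $q\in Q$ put $\varrho_q:=\dist(q,f(\cdot))$. We define a measure $\mu_q$ on $\R$ as the sum of three terms:
\begin{itemize}
\item the push-forward under $\log\varrho_q$ of the measure $(|A|^n+|\nabla^\perp\varrho_q|^2\varrho_q^{-n})\,d\!\vol$ on $\{0<\varrho_q<1\}$;
\item a unit mass at $\log\dist(q,q')$ for each $q'\in Q$ with $0<\dist(q,q')<1$;
\item a unit mass at $0$.
\end{itemize}
By Lemma \ref{lem:basic} (1), its total mass is $\lesssim1$.

\begin{definition}
Let $T>10$. A point $x\in f^{-1}(E_4)$ with $r:=\phi(x)\ge16T\sigma$ is a \textbf{$T$-neck point} if there is $q\in Q$ such that $r=\varrho_q(x)$ and
\[ \mu_q\bigl([\log(r/T),\log(rT)]\bigr)<1/T. \]
\end{definition}

\begin{lemma}\label{lem:neck}
There exist $T>10$ and $\tau>0$, depending only on $W,\Gamma,n,d,\kappa$, such that $h(x)\le H(x)/2$ at every $T$-neck point $x$.
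\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $T\to\infty$ and $\tau\to0$. All the data $\Omega,\eps,Q,f,u_1,u_2,x,q,r$ may vary along it; we omit the index. We have $h(x)>H(x)/2>0$.

The unit masses in $\mu_q$ force $rT<1$, and they exclude points $q'\in Q$ with $r/T\le\dist(q,q')\le rT$. Hence on the annulus
\[ \{2r/T\le\varrho_q\le rT/2\} \]
we have $|\phi-\varrho_q|\le r/T$. In particular $\phi\ge16\sigma$ there. The annulus is mapped to within distance $1$ of $f(x)$. So it lies in $f^{-1}(E_3)$, and $|w|\le H(x)\phi^a$ on it.

Rescale the normal coordinates at $q$ by $1/r$, and call them $y$. Since $r\to0$, the metric converges to the Euclidean one. Also $\phi/r\to|y|$ locally uniformly on $\R^N\setminus\{0\}$. Curvature and volume are locally bounded there. So a subsequence of the immersions, based at $x$, converges to a proper immersion
\[ f_\infty:M_\infty\to\R^N\setminus\{0\} \]
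of a connected manifold.

The integrals defining $\mu_q$ are scale invariant. Therefore $f_\infty$ is totally geodesic, and the position vector is tangent to it. So its image lies in an $n$-plane $\Pi$ through the origin. The map $f_\infty$ is a proper local isometry into the connected manifold $\Pi\setminus\{0\}$, and hence a covering. Its degree $l$ is at most $m$ by Lemma \ref{lem:basic} (1).

Normalize $w$ by dividing its length by $r^aH(x)$. The normalized field has length at most $(\phi/r)^a$ on the annulus, and more than $1/2$ at $x$. By \eqref{eq:linear} and the Schauder estimates, a subsequence converges to a nonzero harmonic map
\[ w_\infty:M_\infty\to\Pi^\perp,\qquad|w_\infty|\le|f_\infty|^a. \]
If $n\ge3$, then $l=1$ and $M_\infty=\R^n\setminus\{0\}$. If $n=2$, then $M_\infty=\mathbb C\setminus\{0\}$ with $f_\infty(\zeta)=\zeta^l$, and $w_\infty$ is harmonic in $\zeta$. In both cases $w_\infty$ is harmonic on a punctured Euclidean space and is bounded by $|\zeta|^{al}$, where $0<al\le1/2$. It extends harmonically by zero across the origin, and it has sublinear growth. So it vanishes identically, a contradiction.
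\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}

Fix $T$ and $\tau$ as in Lemma \ref{lem:neck}, with $\tau$ small enough for \eqref{eq:gradient}. Let $Y$ be the set of points $x\in f^{-1}(E_4)$ with $\phi(x)\ge16T\sigma$ which are not $T$-neck points. This set depends only on $f$ and $Q$.

For each $q\in Q$ consider the real numbers $t$ with
\[ \mu_q([t-\log T,t+\log T])\ge1/T. \]
A disjoint family of such intervals has $\lesssim1$ members, because $T$ is now fixed. Hence these numbers $t$ are covered by $\lesssim1$ intervals of length $1$. If $x\in Y$ and $\phi(x)<1$, then $\log\phi(x)$ is one of these numbers, for a point $q\in Q$ nearest to $f(x)$.

It follows that $Y$ is a union of $\lesssim v$ sets, each of one of the following two types:
\begin{itemize}
\item a subset of $\{s\le\phi=\varrho_q\le es\}$ for some $q\in Q$ and $s\le1$;
\item a subset of $\{\phi=1\}$ lying over a unit ball. In this case we put $s:=1$.
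\end{itemize}
Let $0<\eta<1/4$. In each of these sets take a maximal subset which is $\eta s$-separated for $\dist_M$. It has $\lesssim_\eta1$ points by Lemma \ref{lem:basic} (1) and (3). Let $Z$ be the union of these subsets. Then $|Z|\lesssim_\eta v$, and each $x\in Y$ is within intrinsic distance $\eta\phi(x)$ of some $z\in Z$.

Suppose that $|w|\le\eps\phi$ on $Z$. For $x$ and $z$ as above, \eqref{eq:gradient} gives
\[ |w(x)|\le|w(z)|+C\eta\,\phi(x)^aH(x)\le2\eps\phi(x)+C\eta\,\phi(x)^aH(x) \]
with $C\lesssim1$. We fix $\eta$ so that $C\eta\le1/2$. Then $h\le2\eps+H/2$ on $Y$.

Now let $x$ be any point of $f^{-1}(E_2\cap\Omega_{k+4})$. If $\phi(x)<16T\sigma$, then $h(x)\lesssim\sigma^{1/2}=\eps$ by \eqref{eq:trivial}. Otherwise $x$ is a $T$-neck point or belongs to $Y$. In all three cases
\[ h(x)\le\tfrac12H(x)+C'\eps,\qquad C'\lesssim1. \]
Let $b_j$ be the supremum of $h$ over $f^{-1}(E_2\cap\Omega_j)$, with $b_j=0$ if this set is empty. We have shown that
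\[ b_j\le\tfrac12b_{j+1}+C'\eps\qquad(3\le j\le k+4), \]
and $b_{k+5}\le2$ by \eqref{eq:trivial}. Hence $b_3\le2^{-k}+2C'\eps\lesssim\eps$. Since $|w|\le h$, the proposition is proved. \qed

\section{Flexible stationary varifolds}\label{s:example}

In this section we prove Proposition \ref{prop:example}. Subsection \ref{ss:vertex} describes a cone which can be deformed inside an arbitrarily small ball. Subsection \ref{ss:tower} constructs the tower, which lets us place many copies of this cone in a varifold of bounded mass.

\subsection{Opening a vertex}\label{ss:vertex}

We use the classical correspondence between convex piecewise linear functions and balanced polyhedral hypersurfaces. Other properties of stationary polyhedral varifolds are studied by White \cite{White}.

Choose positive integers $\ell_0,\dots,\ell_{n+1}$ with
\begin{equation}\label{eq:squares}
\ell_1^2+\dots+\ell_{n+1}^2=4\ell_0^2.
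\end{equation}
For $n=3$ we take all $\ell_i=1$. For other $n$ we take
\[ \ell_1=\dots=\ell_n=4,\qquad\ell_{n+1}=2(n-1),\qquad\ell_0=n+1. \]
Let $\mathbf C$ be the sum of the coordinate hyperplanes $\{y_i=0\}$ of $\R^{n+1}$, with multiplicities $\ell_i$. Put $g(y):=\frac12\sum_{i=1}^{n+1}\ell_i|y_i|$. For $t>0$ we define $\mathbf C_t$ by deleting the part of $\mathbf C$ in the polytope $\{g<t\}$, and adding the boundary of this polytope with multiplicity $\ell_0$.

\begin{lemma}\label{lem:vertex}
The integral varifold $\mathbf C_t$ is stationary. It has the same mass as $\mathbf C$ in every open ball containing $\{g\le t\}$. The distance from the origin to its support is $t/\ell_0$.
\end{lemma}

\begin{proof}
Consider the convex function $g_t:=\max(g,t)$. Outside the polytope, its gradient jumps across $\{y_i=0\}$ by a normal vector of length $\ell_i$. Across each facet of the polytope it jumps by a normal vector of length $|\nabla g|$, which equals $\ell_0$ by \eqref{eq:squares}. So the distributional Hessian of $g_t$ is $\mathbf n\otimes\mathbf n\,\|\mathbf C_t\|$, where $\mathbf n$ is the unit normal and $\|\mathbf C_t\|$ is the mass measure.

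The first variation along a compactly supported smooth vector field $Y$ is therefore
\[ \langle\Delta g_t,\operatorname{div}Y\rangle-\sum_{i,j}\langle\partial_i\partial_jg_t,\partial_iY_j\rangle. \]
Both terms equal $\langle g_t,\Delta\operatorname{div}Y\rangle$, so it vanishes. The mass in a ball is the integral of $\Delta g_t$ over it. This depends only on $g_t$ near the boundary sphere, where $g_t=g$. The last statement follows from $|\nabla g|=\ell_0$.
\end{proof}

\subsection{A tower with flat floors}\label{ss:tower}

The simplest stationary varifold containing a bounded flat face is the $Y$-catenoid; see Bernstein--Maggi \cite{BM}. Colding--Minicozzi \cite{CM} build further examples from disks and pieces of catenoids. We need a periodic example with quadratic area growth. We obtain it by prescribing the Gauss image of a fundamental piece. Huff \cite{Huff} has constructed soap films with triple junctions by related methods.

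Let $\mathbf P$ be the sum of the four planes $x_1=0$, $x_2=0$ and $x_1=\pm x_2$ in $\R^3$.

\begin{lemma}\label{lem:tower}
There exist $0<r_0<R_0$ and a stationary integral $2$-varifold $\mathbf T$ in $\R^3$, of multiplicity one almost everywhere, with the following properties.

\noindent
(1) $\mathbf T$ is invariant under $x_3\mapsto x_3+1$.

\noindent
(2) In $\{x_1^2+x_2^2>R_0^2\}$ it coincides with $\mathbf P$.

\noindent
(3) In $\{x_1^2+x_2^2<r_0^2\}$ it coincides with the sum of the planes $x_3=j$, $j\in\Z$.

\noindent
(4) It consists of subsets of the planes in (2) and (3), and of non-planar analytic minimal surfaces.
\end{lemma}

\begin{proof}
Put $\beta:=\pi/8$ and
\[ e_\pm:=(-\sin\beta,\pm\cos\beta,0),\quad e_3:=(0,0,1),\quad\mathbf f:=(\cos\beta,\sin\beta,0). \]
The vectors $e_\pm$ are the outer normals of the wedge $\{|x_2|\le x_1\tan\beta\}$. We will construct a minimal quadrilateral which meets the two walls of the wedge and two horizontal planes at $60^\circ$, and then reflect it.

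\textit{Step 1: the Gauss image.}
Write unit vectors as $(\cos\chi\cos\psi,\cos\chi\sin\psi,\sin\chi)$. Let $G\subset S^2$ be given by
\[ |\chi|\le\frac\pi6,\qquad|\psi|\le\psi_0(\chi):=\arcsin\frac1{2\cos\chi}-\beta. \]
Here $0<\psi_0<\pi/4$. The set $G$ is a quadrilateral bounded by four circular arcs. The sides $\chi=\pm\pi/6$ lie on the circles $\nu\cdot e_3=\pm1/2$, and the sides $\psi=\mp\psi_0$ lie on the circles $\nu\cdot e_\pm=-1/2$.

At a corner $\nu$, the outer normals of the two sides are proportional to $c-\nu/2$ and $c'-\nu/2$, where $c,c'$ are orthogonal unit vectors with $c\cdot\nu=c'\cdot\nu=1/2$. The cosine of the angle between these normals is $-1/3$. So all four interior angles equal $\alpha:=\arccos(1/3)<\pi/2$.

By the Riemann mapping theorem there are a rectangle $[-s_0,s_0]\times[-t_0,t_0]$ and a homeomorphism $\nu(s,t)$ from it onto $G$, conformal or anticonformal in the interior, which sends
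\[ \{t=\pm t_0\}\text{ to }\{\nu\cdot e_3=\pm\tfrac12\},\qquad\{s=\pm s_0\}\text{ to }\{\nu\cdot e_\pm=-\tfrac12\}. \]
By uniqueness, it turns the reflections $s\mapsto-s$ and $t\mapsto-t$ into $x_2\mapsto-x_2$ and $x_3\mapsto-x_3$.

Put $\lambda:=|\nu_s|=|\nu_t|$. By Schwarz reflection, $\nu$ is smooth and $\lambda>0$ up to the open sides. Near a corner, a M\"obius transformation straightens the two arcs, and reflection shows that $\lambda$ is comparable to the distance from the corner raised to the power $2\alpha/\pi-1<0$. Hence $1/\lambda$ is bounded.

\textit{Step 2: the minimal quadrilateral.}
Conformality gives $\nu_{st}=(\lambda_t\nu_s+\lambda_s\nu_t)/\lambda$. So the form
\[ dX:=\lambda^{-2}(-\nu_s\,ds+\nu_t\,dt) \]
is closed. (This is the Weierstrass representation in curvature line coordinates.) Its primitive $X$ is Lipschitz on the closed rectangle. Away from the corners it is a conformal immersion with unit normal $\nu$, and
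\[ \nu_s=-\lambda^2X_s,\qquad\nu_t=\lambda^2X_t. \]
So $X$ is minimal and not planar. We denote this surface by $\Sigma$.

Choose $X(0,0)$ on the $x_1$-axis. Then $X$ has the same two symmetries as $\nu$. Along each side, the tangent of $X$ is parallel to that of $\nu$. Hence $X\cdot e_3$ equals a constant $\pm z_0$ on $t=\pm t_0$, and $X\cdot e_\pm$ is constant on $s=\pm s_0$. After a translation along the $x_1$-axis, we have $X\cdot e_\pm=0$ on $s=\pm s_0$.

\textit{Step 3: the boundary curves.}
On the top side $t=t_0$ we have
\[ \nu=\tfrac{\sqrt3}2\,\mathbf m+\tfrac12e_3,\qquad\mathbf m=(\cos\psi,\sin\psi,0), \]
and $\psi$ decreases as $s$ increases. So $X_s$ is a positive multiple of $(-\sin\psi,\cos\psi,0)$. Since $|\psi|<\pi/4$, the top curve is a graph $x_1=\varphi(x_2)$ over an interval $|x_2|\le y_0$, with $y_0>0$ and $|\varphi'|\le1$. Its endpoints lie on the planes $x\cdot e_\pm=0$, so $\varphi(\pm y_0)=y_0\cot\beta$. Because $\cot\beta>1$,
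\[ \varphi(x_2)\ge|x_2|\cot\beta,\qquad\varphi(x_2)\ge c_0:=y_0(\cot\beta-1)>0. \]
Thus the top curve lies in the wedge and avoids the $x_3$-axis. Its unit normal in the horizontal plane, pointing away from the axis, is $\mathbf m$.

On the side $s=s_0$ we have
\[ \nu=-\tfrac12e_++\tfrac{\sqrt3}2\,\mathbf m',\qquad\mathbf m'=\cos\vartheta\,\mathbf f+\sin\vartheta\,e_3. \]
Here $|\vartheta|<\pi/2$, and $\vartheta$ is an odd increasing function of $t$. So $X_t$ is a positive multiple of $-\sin\vartheta\,\mathbf f+\cos\vartheta\,e_3$. It follows that $z_0>0$ and that this side curve is a graph over $|x_3|\le z_0$. The radial coordinate $X\cdot\mathbf f$ is smallest at its endpoints, where it equals $y_0/\sin\beta>0$. Its unit normal in the wall, pointing away from the axis, is $\mathbf m'$.

By symmetry, the whole boundary of $\Sigma$ lies in the convex set
\[ \{|x_2|\le x_1\tan\beta,\ |x_3|\le z_0,\ x_1\ge c_0\}. \]
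The coordinates of $X$ are harmonic. So $\Sigma$ lies in this set, and its interior lies in the interior of the set.

\textit{Step 4: reflection.}
Reflect $\Sigma$ repeatedly in the two walls and in the planes $x_3=\pm z_0$. The copies form a tube around the $x_3$-axis. In each plane $x_3\in z_0+2z_0\Z$, eight horizontal boundary curves enclose a curved octagon around the axis. We call it a \textbf{floor}. In each of the eight half-planes obtained from the walls, the side curves form a periodic graph over the axis. We call the part of the half-plane outside this graph a \textbf{wing}. Let $\mathbf T$ be the sum of all copies of $\Sigma$, all floors and all wings, each taken once.

All pieces are minimal. By the divergence theorem, the first variation of $\mathbf T$ is the integral of the sum of the outer conormals along the boundary curves. The corners contribute nothing, since $X$ is Lipschitz.

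Along the top curve, the outer conormal of $\Sigma$ is
\[ \nu_t/\lambda=-\tfrac12\mathbf m+\tfrac{\sqrt3}2e_3. \]
That of its mirror image is $-\frac12\mathbf m-\frac{\sqrt3}2e_3$, and that of the floor is $\mathbf m$. The sum is zero.

Along the side $s=s_0$, the outer conormal of $\Sigma$ is
\[ -\nu_s/\lambda=\tfrac12\mathbf m'+\tfrac{\sqrt3}2e_+. \]
That of its mirror image is $\frac12\mathbf m'-\frac{\sqrt3}2e_+$, and that of the wing is $-\mathbf m'$. The sum is again zero. Every boundary curve is equivalent to one of these two by symmetry, so $\mathbf T$ is stationary.

Different copies of $\Sigma$ have disjoint interiors, which avoid the floors and the wings. The Gauss map of $\Sigma$ is injective with image in an open hemisphere. So any self-intersections of $\Sigma$ are transverse, and they form a null set. Hence $\mathbf T$ has multiplicity one almost everywhere.

Within distance $c_0$ of the axis, $\mathbf T$ consists of floors only. Far from the axis it consists of wings only. Rotating by $\beta$, translating vertically by $z_0$ and scaling by $1/(2z_0)$, we obtain (1)--(4).
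\end{proof}

\subsection{Proof of Proposition \ref{prop:example}}

Let $L>8R_0$ be an integer, and let $\mathbf T_L$ be the image of $\mathbf T$ under $x\mapsto x/L$. In $\R^3$ consider the sum of all the planes
\[ x_1\in\Z,\qquad x_2\in\Z,\qquad x_1+x_2\in\Z,\qquad x_1-x_2\in\Z. \]
Within distance $1/4$ of each vertical line through a point of $\Z^3$, this varifold is a translate of $\mathbf P$. In each such cylinder we replace it by the corresponding translate of $\mathbf T_L$. The two varifolds agree at distance more than $1/8$ from the line. So the result $\mathbf U_L$ is stationary and $\Z^3$-periodic. Per unit height, each line carries $L$ periods of the tower, and each period changes the mass by $O(L^{-2})$. Hence the mass of $\mathbf U_L$ in unit balls is bounded independently of $L$.

Assume first that $N=n+1$. Take $\mathbf U_L\times\R^{n-2}$ with multiplicity $\ell_{n+1}$. Add the following $n$ mutually orthogonal families of hyperplanes, with multiplicities $\ell_1,\dots,\ell_n$:
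\[ 2x_1+x_2\in\Z,\qquad x_1-2x_2\in\Z,\qquad x_j\in\Z\quad(4\le j\le n+1). \]
The sum $V$ is a $\Z^N$-periodic stationary integral varifold, and its mass in unit balls is bounded independently of $L$. For $n=3$ it has multiplicity one almost everywhere, because by Lemma \ref{lem:tower} (4) its constituents overlap in null sets.

Consider the points
\[ c_{\gamma,j}:=\gamma+(j/L)e_3\qquad(\gamma\in\Z^N,\ 0\le j<L). \]
By Lemma \ref{lem:tower} (3) there is $0<\delta<1/(2L)$ such that, in each of the disjoint balls $B_\delta(c_{\gamma,j})$, the varifold $V$ is a translate of one fixed rotated copy of $\mathbf C$.

Choose $b>0$ with $\{g\le2b\}\subset B_{\delta/2}(0)$. For $\xi=(\xi_{\gamma,j})\in([0,1]^L)^{\Z^N}$, we define $V_\xi$ by replacing the cone at each $c_{\gamma,j}$ with the corresponding copy of $\mathbf C_t$, where $t=b(1+\xi_{\gamma,j})$. By Lemma \ref{lem:vertex}, $V_\xi$ is stationary and integral, and it has the same mass as $V$ in each of these balls. So its mass in unit balls is bounded by a constant $d$ independent of $L$ and $\xi$. For $n=3$ its multiplicity is still one almost everywhere.

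The family is equivariant, and $\operatorname{spt}V_\xi$ depends continuously on $\xi$. The map $\xi\mapsto\operatorname{spt}V_\xi$ is injective, because
\[ \dist(c_{\gamma,j},\operatorname{spt}V_\xi)=b(1+\xi_{\gamma,j})/\ell_0. \]

If $N>n+1$, we carry out this construction in each of the parallel subspaces $\R^{n+1}\times\{z\}$, $z\in\Z^{N-n-1}$, with independent parameters, and take the sum. All the stated properties persist, with a larger $d$. \qed

\begin{thebibliography}{99}

\bibitem{Anderson}
M.~T. Anderson, The compactification of a minimal submanifold in Euclidean space by the Gauss map, IH\'ES preprint, 1984.

\bibitem{BM}
J. Bernstein, F. Maggi, Symmetry and rigidity of minimal surfaces with Plateau-like singularities, arXiv:2003.01784.

\bibitem{Breuning}
P. Breuning, Immersions with bounded second fundamental form, J. Geom. Anal. \textbf{25} (2015), 1344--1386.

\bibitem{Cheeger}
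J. Cheeger, Finiteness theorems for Riemannian manifolds, Amer. J. Math. \textbf{92} (1970), 61--74.

\bibitem{CS}
H.~I. Choi, R. Schoen, The space of minimal embeddings of a surface into a three-dimensional manifold of positive Ricci curvature, Invent. Math. \textbf{81} (1985), 387--394.

\bibitem{CM}
T.~H. Colding, W.~P. Minicozzi II, Height of minimal surfaces: sharp thresholds, arXiv:2610.23629.

\bibitem{Gromov}
M. Gromov, Topological invariants of dynamical systems and spaces of holomorphic maps: I, Math. Phys. Anal. Geom. \textbf{2} (1999), 323--415.

\bibitem{Huff}
R. Huff, Conelike soap films spanning tetrahedra, arXiv:0809.0434.

\bibitem{Ilmanen}
T. Ilmanen, Singularities of mean curvature flow of surfaces, preprint, 1995.

\bibitem{Karcher}
H. Karcher, Embedded minimal surfaces derived from Scherk's examples, Manuscripta Math. \textbf{62} (1988), 83--114.

\bibitem{Langer}
J. Langer, A compactness theorem for surfaces with $L_p$-bounded second fundamental form, Math. Ann. \textbf{270} (1985), 223--234.

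\bibitem{Li}
H. Li, Sofic mean dimension, Adv. Math. \textbf{244} (2013), 570--604.

\bibitem{LW}
E. Lindenstrauss, B. Weiss, Mean topological dimension, Israel J. Math. \textbf{115} (2000), 1--24.

\bibitem{Simon}
L. Simon, Lectures on geometric measure theory, Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{3}, Canberra, 1983.

\bibitem{TsuYM}
M. Tsukamoto, Large dynamics of Yang--Mills theory: mean dimension formula, J. Anal. Math. \textbf{134} (2018), 455--499.

\bibitem{TsuBrody}
M. Tsukamoto, Mean dimension of the dynamical system of Brody curves, Invent. Math. \textbf{211} (2018), 935--968.

\bibitem{White}
B. White, Stationary polyhedral varifolds minimize area, arXiv:1912.00257.

\end{thebibliography}

\end{document}
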